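\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\vv<#1>{\langle#1\rangle}
\def\tr{\operatorname{tr}}
\def\E{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Minimal sums and products of Steklov eigenvalues]{Minimal sums and products of Steklov eigenvalues on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the sharp Berezin--Li--Yau inequality for Steklov eigenvalues on graphs. Every connected weighted graph of total length $L$ and boundary measure $M$ satisfies
$$\sigma_2+\cdots+\sigma_k\geq \frac{3}{9-4\sqrt2}\cdot\frac{(k-1)^3}{LM},$$
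and the constant is optimal. It is approached by binary trees, and not by the stars that minimize a single eigenvalue. We also find the exact minimum of $\sigma_2\cdots\sigma_k$ for every $k$, and show that there is exactly one minimizer, up to scaling and subdivision, on each trivalent tree with $k$ leaves. We deduce sharp estimates for combinatorial graphs of given order, and sharp isoperimetric inequalities for the L\"owner ellipsoid of a connected network in $\R^d$.
\end{abstract}
\maketitle

\section{Introduction}
The Steklov eigenvalues of a compact Riemannian manifold with boundary are the eigenvalues of its Dirichlet-to-Neumann map. Their extremal problems concern both single eigenvalues and combinations of eigenvalues. The inequalities of Hersch, Payne and Schiffer \cite{HPS} are classical examples of the second kind. Fraser and Schoen \cite{FS} related the extremal metrics for one eigenvalue to free boundary minimal surfaces in balls, and Petrides \cite{Pt} showed that combinations lead to ellipsoids. For the Laplacian, the basic lower bound for a combination is the inequality of Berezin \cite{Be} and Li--Yau \cite{LY} for the sum of the first $k$ eigenvalues.

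Steklov eigenvalues on graphs were introduced by Hua, Huang and Wang \cite{HHW} and by Hassannezhad and Miclo \cite{HM}. The question of how small they can be on a connected graph has been studied one eigenvalue at a time. Perrin \cite{Pe} estimated the first positive one. Yu and Yu \cite{YY} obtained the minimum of each $\sigma_k$ on combinatorial graphs with $n$ vertices, in analogy with Friedman's theorem \cite{Fr} for the Laplacian. For single eigenvalues of metric graphs, see Friedlander \cite{Fl}, and for the same problem with a variable density, see Solomyak \cite{So} and Naderi--Nicolussi \cite{NN}. Upper bounds for sums of Laplacian eigenvalues on graphs were given by Harrell and Stubbe \cite{HS}.

The minimizing graph for $\sigma_k$ depends on $k$, so these results do not determine how small the first $k$ eigenvalues can be together. That is the subject of this paper. We begin with the terminology.

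\begin{defn}
\begin{enumerate}
\item A \emph{weighted graph} is a finite connected graph $G$ with positive edge-weights $w_e$, a nonempty boundary $B\subset V(G)$, and a measure $m_x>0$ for each $x\in B$. The other vertices are called interior, and we put $m_x=0$ there. The length of an edge is $\ell_e=1/w_e$, and
$$L=\sum_{e\in E(G)}\ell_e,\qquad M=\sum_{x\in B}m_x.$$
\item A \emph{combinatorial graph} has unit edge-weights, and its boundary consists of the vertices of degree one, each of measure $1$.
\item A tree is \emph{trivalent} if all its degrees are $1$ or $3$. An edge is \emph{pendant} if it contains a leaf, and \emph{inner} otherwise.
\item A \emph{standard tree} is a weighted trivalent tree whose boundary is its set of leaves, in which all leaves have the same measure, all pendant edges have the same length, and all inner edges have half that length.
\end{enumerate}
\end{defn}

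We write $0=\sigma_1<\sigma_2\leq\cdots\leq\sigma_{|B|}$ for the Steklov eigenvalues, and $\sigma_j=+\infty$ for $j>|B|$. The numbers $LM\sigma_j$ are invariant under scaling of the lengths and of the measure. Our problem is: \emph{Given $L$ and $M$, what are the minima of $\sigma_2+\cdots+\sigma_k$ and of $\sigma_2\cdots\sigma_k$?} Throughout the paper,
$$c=\frac{\sqrt3}{2\sqrt2-1}=0.94728\ldots,\qquad c^2=\frac{3}{9-4\sqrt2}=0.897358\ldots.$$
The main results are the following two theorems.

\begin{thm}\label{thm-sum}
For every weighted graph, every $t>0$ and every $k\geq2$,
\begin{equation}\label{eq-riesz}
\sum_{j\geq2}(t-\sigma_j)_+\leq\frac{2}{3\sqrt3\,c}\,t^{3/2}\sqrt{LM}
\end{equation}
and
\begin{equation}\label{eq-sum}
\sigma_2+\cdots+\sigma_k\geq c^2\,\frac{(k-1)^3}{LM}.
\end{equation}
Both constants are optimal. In fact, the infimum of $LM(\sigma_2+\cdots+\sigma_k)$ over all weighted graphs is $(c^2+o(1))k^3$ as $k\to\infty$.
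\end{thm}

\begin{thm}\label{thm-product}
For every weighted graph and every $2\leq k\leq|B|$,
\begin{equation}\label{eq-product}
\sigma_2\cdots\sigma_k\geq\frac{4k}{3}\left(\frac{3k(k-1)}{4LM}\right)^{k-1}.
\end{equation}
Equality holds if and only if the graph is a standard tree with $k$ leaves, possibly subdivided by interior vertices.
\end{thm}

Adding up the bounds for single eigenvalues gives \eqref{eq-sum} only with $\frac13$ in place of $c^2$. The star with $k$ equal arms has asymptotic constant $1$, and Weyl's law on an interval gives $\pi^2/3$. Thus the sharp constant is neither the semiclassical one nor the one coming from a single eigenvalue. This is in contrast with the Lieb--Thirring inequality for eigenvalue sums on the line, whose sharp constant was recently shown by Read and Schulz \cite{RS} to come from a single eigenvalue.

The choice $B=V(G)$ gives the same bounds for weighted graph Laplacians. They also hold for the Laplacian of any finite measure on a compact connected metric graph, because its eigenvalues are weak-$*$ continuous in the measure \cite{NN}. In the setting of \cite{YY} we obtain the following.

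\begin{thm}\label{thm-comb}
Consider combinatorial graphs on $n\geq3$ vertices.
\begin{enumerate}
\item The minimum of $\sigma_2+\cdots+\sigma_k$ is $(4c^2+o(1))k^3/n^2$ as $k\to\infty$ and $n/k\to\infty$.
\item For $2\leq k\leq|B|$,
$$\prod_{j=2}^k\left(\frac1{\sigma_j}-1\right)\leq\frac3{4k}\left(\frac{(n-1)^2}{3k(k-1)}\right)^{k-1}.$$
This bound is attained whenever $6k(k-1)$ divides $n-1$.
\end{enumerate}
\end{thm}

The theorems also have a geometric form. Recall that the L\"owner ellipsoid of a set is the ellipsoid of least volume containing it.

\begin{cor}\label{cor-lowner}
Let $\Gamma\subset\R^d$ be a connected finite union of segments, of length $L$ and not contained in a hyperplane. Let $\omega_d$ be the volume of the unit ball.
\begin{enumerate}
\item The L\"owner ellipsoid of $\Gamma$ has volume at most
$$\omega_d\sqrt{\frac{3}{4(d+1)}}\left(\frac{2L}{\sqrt{3d(d+1)}}\right)^d,$$
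and this is attained in every dimension.
\item If the L\"owner ellipsoid is the unit ball, then $L\geq cd$. No larger constant works in all dimensions.
\end{enumerate}
\end{cor}

The constant $c$ has appeared before. If $|B|=k$ and all boundary measures are $1$, then the infimum of $L(\sigma_2+\cdots+\sigma_k)$ is the squared length of a Steiner minimal tree of the regular simplex with $k$ vertices and edge $\sqrt2$. The binary trees showing that Theorem \ref{thm-sum} is sharp are modelled on those built for the simplex by Chung and Gilbert \cite{CG}. Their ratio $c/\sqrt2$ has very recently been reported to be the limit of the Euclidean Steiner ratios; see Fu \cite{Fu}, who attributes this to Bardamov and to Eriksson. That result gives the constant $c^2$ in the special case just described. We do not use it. The difficulty in our theorems is that the measure is arbitrary and $|B|$ may be much larger than $k$, so that the sum is not a trace and the product is not a determinant. We do not determine the exact minimum of the sum for a fixed $k$.

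Our strategy is as follows. We first minimize among trees with a bounded number of boundary vertices. The eigenfunctions map a minimizer to a minimal network with its boundary on an ellipsoid. This is a one dimensional version of the principle in \cite{FS,Pt}; see Cao \cite{Ca} for a version on quantum graphs. It allows us to compute the effect of folding two neighbouring boundary vertices into one, and Theorem \ref{thm-product} follows by induction on $k$. For sums, folding only controls the measures at the ends of the tree. The rest is a duality argument, in which we construct a system of forces on the tree. The use of forces to bound Steiner trees is classical \cite{GP}, and is also the basis of Bardamov's method described in \cite{Fu}. Our forces come from the Steklov operator of the same tree with a second set of edge lengths.

The paper is organized as follows. Section \ref{sec-pre} collects notation and elementary lemmas. Section \ref{sec-min} describes the minimizing trees. Section \ref{sec-product} proves Theorem \ref{thm-product}. Section \ref{sec-force} constructs the forces, which is the main step towards Theorem \ref{thm-sum}. Section \ref{sec-sum} proves Theorem \ref{thm-sum}, Theorem \ref{thm-comb} and Corollary \ref{cor-lowner}.

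\section{Preliminaries}\label{sec-pre}
In this section, we fix notation and make the explicit computations needed later.

We equip $\R^B$ with the inner product $\vv<\varphi,\psi>=\sum_xm_x\varphi(x)\psi(x)$ and its norm $\|\cdot\|$, and let $H$ be the orthogonal complement of the constants. The energy of $f\in\R^{V(G)}$ is $\sum_{\{x,y\}\in E(G)}(f(x)-f(y))^2/\ell_{xy}$. The Steklov operator $\Lambda$ is the self-adjoint operator on $\R^B$ for which $\vv<\Lambda\varphi,\varphi>$ is the least energy of an extension of $\varphi$. The harmonic extension $f$ of an eigenfunction with eigenvalue $\sigma$ satisfies
\begin{equation}\label{eq-eigen}
\sum_{y\sim x}\frac{f(x)-f(y)}{\ell_{xy}}=\sigma m_xf(x)\qquad\text{for all }x\in V(G).
\end{equation}

For a map $f:V(G)\to\R^d$, put $\bar f=M^{-1}\sum_xm_xf(x)$ and define the matrices
$$\E(f)=\sum_{\{x,y\}\in E(G)}\frac{(f(x)-f(y))^{\otimes2}}{\ell_{xy}},\qquad \Sigma(f)=\sum_{x\in B}m_x(f(x)-\bar f)^{\otimes2},$$
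where $\xi^{\otimes2}=\xi\xi^T$. If $\Sigma(f)$ is positive definite, the min-max principle gives
\begin{equation}\label{eq-ritz}
\sum_{j=2}^{d+1}\sigma_j\leq\tr\big(\Sigma(f)^{-1}\E(f)\big),\qquad \prod_{j=2}^{d+1}\sigma_j\leq\frac{\det\E(f)}{\det\Sigma(f)}.
\end{equation}
Both are equalities when $1$ and the components of $f$ span the same space as the first $d+1$ eigenfunctions. If $\bar f=0$ and $\Sigma(f)=I$, Bessel's inequality gives
\begin{equation}\label{eq-bessel}
m_x\left(|f(x)|^2+\frac1M\right)\leq1\qquad\text{for }x\in B,
\end{equation}
with equality when $|B|=d+1$.

By min-max, no eigenvalue increases when we increase lengths or measures, or pass to a spanning tree (compare \cite[Theorem 1.2]{YY}). The spectrum does not change when we delete an interior leaf, or suppress an interior vertex of degree two and add the lengths of its edges. Call a weighted tree \emph{reduced} if all interior vertices have degree at least three. Then every weighted graph can be replaced by a reduced tree with the same boundary and measure, without increasing $L$ or any eigenvalue.

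For an edge $e$ of a weighted tree, let $S_e$ be the set of boundary vertices on one side of $e$, and put $\chi_e=\mathbf 1_{S_e}-m(S_e)/M\in H$. The choice of side only affects the sign. For unit weights the following formula can be found in \cite{ALS}.

\begin{lem}\label{lem-green}
On a weighted tree,
\begin{equation}\label{eq-green}
\vv<\Lambda^{-1}\varphi,\varphi>=\sum_e\ell_e\vv<\varphi,\chi_e>^2\qquad\text{for }\varphi\in H.
\end{equation}
Moreover, $\sigma_2\geq4/(LM)$. For a reduced tree with $|B|\geq2$, equality holds exactly when the tree is a single edge whose ends have equal measure.
\end{lem}
\begin{proof}
The left side of \eqref{eq-green} is the energy of the harmonic extension of $\Lambda^{-1}\varphi$, whose current through $e$ is $\pm\vv<\varphi,\chi_e>$. This proves \eqref{eq-green}. Taking the trace,
$$\frac1{\sigma_2}\leq\sum_e\ell_e\frac{m(S_e)(M-m(S_e))}{M}\leq\frac{LM}4.$$
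Equality forces every leaf to have measure $M/2$, which gives the last statement.
\end{proof}

We next introduce the trees that are asymptotically extremal for sums.

\begin{defn}\label{def-binary}
For integers $h\geq1$ and $p\geq2$, let $T_{h,p}$ be obtained by joining a central vertex to the roots of $p$ complete binary trees of height $h$. Its boundary consists of its $N=2^hp$ leaves, each of measure $1$. An edge separating $2^j$ leaves from the center has level $j$ and length $2^{-j}(R_j-R_{j-1})$, where $R_{-1}=0$ and $R_j=2^{j/2}$ for $j\geq0$.
\end{defn}

\begin{lem}\label{lem-binary}
On $T_{h,p}$ we have $LM(\sigma_2+\cdots+\sigma_N)\leq(c^2+o(1))N^3$ as $h\to\infty$, uniformly in $p$.
\end{lem}
\begin{proof}
Take the edges of level $j$ leading away from the center at one vertex. By \eqref{eq-green}, a combination of the indicator functions of their leaf sets with mean zero is an eigenfunction with eigenvalue $1/R_j$. This accounts for all positive eigenvalues, the multiplicities being $N2^{-j-1}$ for $j<h$ and $p-1$ for $j=h$. With $\beta=\sum_{j\geq0}2^{-3j/2}$ we get
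$$\sum_j\sigma_j\leq N\left(\frac\beta2+2^{-3h/2}\right),\qquad L\leq N\sum_{j\geq0}4^{-j}(R_j-R_{j-1})=\frac34\beta N.$$
Finally, $M=N$ and $\frac38\beta^2=c^2$.
\end{proof}

For the rest of the paper, put
$$\alpha=\frac8{27c^2}=0.33018\ldots,\qquad \Phi(a,b)=\frac{1+b-2c\sqrt b}{a}\quad(a,b>0).$$
Since $c<1$, the function $\Phi$ is positive.

\begin{lem}\label{lem-phi}
For all positive values of the variables,
\begin{enumerate}
\item $\alpha m+2c/\sqrt m\geq2$;
\item $\Phi(a_1+a_2,b_1+b_2)\leq\Phi(a_1,b_1)+\Phi(a_2,b_2)$;
\item $\Phi(a+m,b+m)\leq\Phi(a,b)+0.0851\,m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By the AM--GM inequality, the left side is at least $3(\alpha c^2)^{1/3}=2$.

(2) Write $\Phi(a,b)=\psi(b)^2/a$ with $\psi>0$. By the Cauchy--Schwarz inequality, it suffices to show that $\psi(b_1+b_2)\leq\psi(b_1)+\psi(b_2)$. We may assume $b_1\geq b_2$. The function $z\mapsto\psi(z^2)=\sqrt{(z-c)^2+1-c^2}$ is $1$-Lipschitz. So, if $b_2\geq3$,
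$$\psi(b_1+b_2)-\psi(b_1)\leq(\sqrt2-1)\sqrt{b_2}\leq\sqrt{b_2}-c\leq\psi(b_2).$$

For $b_2<3$, consider $\omega(b)=\psi(b)-b/\sqrt{14}$. For $0<z\leq c$ we have $\omega'(z^2)<0$. For $z>c$, the sign of $\omega'(z^2)$ is opposite to that of
$$P(z)=2z^2(z^2-2cz+1)-7(z-c)^2.$$
Using $c=\sqrt3(2\sqrt2+1)/7$, one computes
$$\psi(3)=2\psi(\tfrac32)=\frac{2(3-\sqrt2)}{\sqrt{14}},\qquad P\big(\sqrt{3/2}\big)=P(\sqrt3)=0.$$
As $P(0)<0<P(c)$, the other two roots of $P$ are less than $c$. Hence $\omega$ decreases on $(0,\frac32]$, increases on $[\frac32,3]$ and decreases on $[3,\infty)$. Also $\omega(3)=2\omega(\frac32)>0$, and in particular $\omega(b_2)>0$. If $b_1\geq3$ or $b_1+b_2\leq\frac32$, then $\omega(b_1+b_2)\leq\omega(b_1)$. Otherwise
$$\omega(b_1+b_2)\leq\omega(3)=2\omega(\tfrac32)\leq\omega(b_1)+\omega(b_2).$$
In both cases the required inequality follows.

(3) With $s=a/\sqrt b$ and $z=1/\sqrt b$,
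$$(\partial_a+\partial_b)\Phi=\frac{(s+2c)z-(1+cs)z^2-1}{s^2}\leq\frac{s^2-4(1-c^2)}{4s^2(1+cs)}.$$
This is at most $0.0851$ provided that $0.3404\,cs^3+4(1-c^2)\geq0.6596\,s^2$. By AM--GM the left side is at least $3\big(0.3404^2c^2(1-c^2)\big)^{1/3}s^2$, and $0.3404^2c^2(1-c^2)>0.01067>0.22^3$.
\end{proof}

\section{The structure of minimizing trees}\label{sec-min}
In this section, we study the minimizers of the two functionals
$$\cS=L+\alpha M-\sum_{j\geq2}(2-\sigma_j)_+,\qquad \cP_k=L+M+\log\frac{\sigma_2\cdots\sigma_k}{M}.$$

\begin{lem}\label{lem-exist}
Consider the weighted trees with at most $N$ boundary vertices. If $N\geq k$, the infimum of $\cP_k$ is attained by a reduced tree. If the infimum of $\cS$ is negative, it is attained by a reduced tree.
\end{lem}
\begin{proof}
Reduced trees in this class have at most $2N$ vertices. So there is a minimizing sequence with a fixed underlying tree and boundary. Along it, $L$ and $M$ stay in a compact subset of $(0,\infty)$. For $\cP_k$ this follows from $\sigma_j\geq4/(LM)$. For $\cS$ it follows because $\cS<0$ implies $L+\alpha M<2N$ and $LM\geq4/\sigma_2>2$.

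We may therefore assume that all lengths and measures converge. In the limit, contract the edges of length zero, adding the measures of their ends, and regard vertices of measure zero as interior. By \eqref{eq-green}, the nonzero numbers $1/\sigma_j$, $j\geq2$, are the nonzero eigenvalues of the matrix $\big(\sqrt{\ell_e\ell_{e'}}\vv<\chi_e,\chi_{e'}>\big)$. Hence each $1/\sigma_j$ converges to its value on the limit tree. This tree is a minimizer, and we reduce it.
\end{proof}

In the rest of this section, $T$ is a reduced minimizer as in Lemma \ref{lem-exist}. In the case of $\cP_k$, let $d=k-1$. In the case of $\cS$, let $d\geq1$ be the number of eigenvalues in $(0,2)$. Let $A=\operatorname{diag}(\sigma_2,\ldots,\sigma_{d+1})$, and let the components of $f:V(T)\to\R^d$ be corresponding orthonormal eigenfunctions. Put
$$(g,\gamma)=(f,\alpha)\ \text{ for }\cS,\qquad (g,\gamma)=\left(A^{-1/2}f,\ 1-\frac1M\right)\ \text{ for }\cP_k.$$
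For $x\sim y$, let $\nu_{xy}=(g(x)-g(y))/\ell_{xy}$. By \eqref{eq-eigen},
\begin{equation}\label{eq-balance}
\sum_{y\sim x}\nu_{xy}=m_xAg(x).
\end{equation}
Part (3) of the next lemma is the usual angle condition for Steiner trees \cite{GP}.

\begin{lem}\label{lem-first}
\begin{enumerate}
\item Every $\nu_{xy}$ is a unit vector.
\item $\vv<Ag(x),g(x)>=\gamma$ for every $x\in B$.
\item $\vv<\nu_{xy},\nu_{xz}>\leq-\frac12$ for distinct neighbours $y,z$ of $x$. All degrees are at most three. A vertex of degree three is interior, and the three inner products there equal $-\frac12$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq-ritz}, the functionals $\cS$ and $\cP_k$ are bounded above by
$$L+\alpha M-2d+\tr(\Sigma^{-1}\E)\qquad\text{and}\qquad L+M+\log\frac{\det\E}{M\det\Sigma}$$
respectively, with equality at $(T,g)$. So $(T,g)$ minimizes these smooth expressions, whatever the multiplicities of the eigenvalues are. In both cases the first variation at $(T,g)$ is
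$$\delta L+\gamma\,\delta M+\tr\delta\E-\tr(A\,\delta\Sigma).$$
Varying one length gives (1), and varying one measure gives (2).

For (3), we may suppose that $\nu_{xy}+\nu_{xz}=\lambda\nu$ with $\lambda>0$ and $|\nu|=1$. Attach a new interior vertex $x'$ to $x$ by an edge of length $\varepsilon$. Move the ends of the edges $\{x,y\}$ and $\{x,z\}$ from $x$ to $x'$, keeping their lengths, and set $g(x')=g(x)-\varepsilon\nu$. The first variation is $2(1-\lambda)$. Hence $\lambda\leq1$, which is the stated inequality.

At a vertex of degree $p$ it follows that $0\leq|\sum_y\nu_{xy}|^2\leq p(3-p)/2$. So $p\leq3$, and for $p=3$ all inner products are $-\frac12$ and the sum vanishes. If such a vertex were in $B$, then \eqref{eq-balance} and (2) would give $\gamma=0$ and then $g|_B=0$, which is impossible.
\end{proof}

Thus the boundary of $T$ consists exactly of the vertices of degree one or two.

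\begin{defn}
Let $x_1$ be a leaf of $T$ with neighbour $o$. We call $(x_1,x_2)$ a \emph{pair of type I} if $o$ has degree three and $x_2$ is another leaf adjacent to $o$. We call it a \emph{pair of type II} if $o$ has degree two and $x_2=o$.
\end{defn}

If $|B|\geq3$, there is a pair at the end of any longest path. Given a pair, let $m_i$ be the measure of $x_i$ and $\ell_i$ its distance from $o$, so that $\ell_2=0$ in type II. Put
$$m_0=m_1+m_2,\qquad \rho=\ell_1+\ell_2-\frac{\ell_1\ell_2}{\ell_1+\ell_2}.$$
The \emph{folded tree} $T'$ is obtained by identifying $x_1$ and $x_2$ to one boundary vertex $x_0$ of measure $m_0$. In type I the two parallel edges are replaced by one of length $\ell_1\ell_2/(\ell_1+\ell_2)$. In type II the loop is deleted. So $T'$ has total length $L-\rho$. Finally, put
$$\xi=g(x_1)-g(x_2),\qquad D=\vv<A\xi,\xi>,\qquad \nu_i=m_iAg(x_i).$$
By Lemma \ref{lem-first}(2), $\vv<Ag(x_1)+Ag(x_2),\xi>=0$. Hence
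\begin{equation}\label{eq-pair}
\vv<\nu_1,\xi>=\frac{m_1D}2,\qquad -\vv<\nu_2,\xi>=\frac{m_2D}2.
\end{equation}

\begin{lem}\label{lem-fold}
Let $\tau=3/(m_0\rho)$ for a pair of type I, and $\tau=2/(m_1\rho)$ for a pair of type II. Let $f'$ be the orthogonal projection of $f$ onto the hyperplane orthogonal to $f(x_1)-f(x_2)$. Then $f'$ is a map on $T'$ with mean zero and $\Sigma(f')=I$, and
$$\tr\E(f')=\tr A-\tau\ \text{ for }\cS,\qquad \det\E(f')=\frac{\det A}{\tau}\ \text{ for }\cP_k.$$
\end{lem}
\begin{proof}
We first show that $\xi\neq0$ and $D/|\xi|^2=\tau$. In type I, $\nu_1$ and $\nu_2$ are unit vectors with inner product $-\frac12$, and $\xi=\ell_1\nu_1-\ell_2\nu_2$. So $|\xi|^2=(\ell_1+\ell_2)\rho$, and \eqref{eq-pair} reads
\begin{equation}\label{eq-typeI}
2\ell_1+\ell_2=m_1D,\qquad \ell_1+2\ell_2=m_2D.
\end{equation}
Adding gives $D=3(\ell_1+\ell_2)/m_0$. In type II, $\xi=\rho\nu_1$ with $|\nu_1|=1$, and \eqref{eq-pair} gives $D=2\rho/m_1$.

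Let $\eta=f(x_1)-f(x_2)$. Since $f'(x_1)=f'(x_2)$, the map $f'$ descends to $T'$ with the same mean and the same matrices $\Sigma$ and $\E$. These are the compressions of $I$ and $A$ to $\eta^\perp$. The compression of $A$ has trace $\tr A-\vv<A\eta,\eta>/|\eta|^2$ and determinant $\det A\cdot\vv<A^{-1}\eta,\eta>/|\eta|^2$. It remains to note that $\eta=\xi$ for $\cS$ and $\eta=A^{1/2}\xi$ for $\cP_k$.
\end{proof}

For sums, we need the following consequence.

\begin{prop}\label{prop-ends}
Let $T$ be a reduced minimizer of $\cS$ with $\cS(T)<0$. Then $|B|\geq3$, there is no pair of type II, and every pair of type I satisfies
$$m_1,m_2\leq2.1\qquad\text{and}\qquad m_1+m_2\geq3.$$
\end{prop}
\begin{proof}
If $|B|=2$, then $\cS\geq L+\alpha M+4/(LM)-2\geq3(4\alpha)^{1/3}-2>0$. So $|B|\geq3$. At a leaf $x$ we have $m_x|Ag(x)|=1$ by \eqref{eq-balance}, and $m_x|g(x)|^2\leq1$ by \eqref{eq-bessel}. Hence $\alpha=\vv<Ag(x),g(x)>\leq m_x^{-3/2}$, and $m_x\leq\alpha^{-2/3}<2.1$.

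For a pair of type II, \eqref{eq-pair} gives $\vv<\nu_1,\nu_2>=-m_2/m_1$. By \eqref{eq-balance}, the two unit vectors at $x_2$ are $-\nu_1$ and $\nu_1+\nu_2$. Therefore $|\nu_2|^2=2m_2/m_1$, and Lemma \ref{lem-first}(3) gives $m_2\leq m_1/2$. On the other hand, $A\leq2I$ implies $|\nu_2|^2\leq2\alpha m_2^2$. Thus $1\leq\alpha m_1m_2\leq\alpha m_1^2/2<1$, a contradiction.

For a pair of type I, Lemma \ref{lem-fold} and \eqref{eq-ritz} give $\cS(T')\leq\cS(T)+2-\tau-\rho$. By minimality, $2\geq\tau+\rho\geq2\sqrt{3/m_0}$. So $m_0\geq3$.
\end{proof}

\section{Minimal products of Steklov eigenvalues}\label{sec-product}
In this section, we prove Theorem \ref{thm-product}. Call a standard tree with $k$ leaves \emph{normalized} if $L=k-1$ and $M=k$. For $k=2$ it is an edge of length $1$. For $k\geq3$ its pendant edges have length $\frac23$ and its inner edges have length $\frac13$. The normalized standard trees with $k\geq3$ leaves are exactly those obtained from the ones with $k-1$ leaves by \emph{splitting a leaf}: remove the leaf together with the last $\frac13$ of a unit of length of its edge, and attach there two new leaves of measure $1$ by edges of length $\frac23$.

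\begin{thm}\label{thm-Pk}
Let $p_k=2k-1+(k-2)\log\frac34$. Every reduced tree with $|B|\geq k\geq2$ satisfies $\cP_k\geq p_k$. Equality holds if and only if it is a normalized standard tree with $k$ leaves.
\end{thm}
\begin{proof}
For $k=2$, Lemma \ref{lem-green} gives
$$\cP_2\geq(L-\log L)+2\left(\frac M2-\log\frac M2\right)\geq3,$$
together with the case of equality. Let $k\geq3$, and assume the theorem for $k-1$. It suffices to prove the inequality for a minimizer $T$ given by Lemma \ref{lem-exist}.

Choose a pair, and let $T'$ and $f'$ be as in Lemma \ref{lem-fold}. Put $q=|f'(x_0)|^2+1/M$. Then $m_0q\leq1$ by \eqref{eq-bessel}. For $0<\mu<m_0$, let $T''$ be $T'$ with the measure of $x_0$ decreased by $\mu$. For any measure, $M\det\Sigma(f')$ is the determinant of $\sum_xm_x(1,f'(x))^{\otimes2}$. So, by the formula for a rank one perturbation,
\begin{equation}\label{eq-rankone}
\big(M\det\Sigma(f')\big)(T'')=(1-\mu q)M>0.
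\end{equation}
Combining this with \eqref{eq-ritz} and Lemma \ref{lem-fold}, we get
$$\cP_k(T)\geq\cP_{k-1}(T'')+\Delta,\qquad \Delta=\log\tau+\rho+\mu+\log(1-\mu q).$$
We show that $\Delta\geq2+\log\frac34=p_k-p_{k-1}$ for a suitable $\mu$.

In type I, take $\mu=m_0/2$. Then $1-\mu q\geq\frac12$, and
$$\Delta\geq\log\tfrac34+(\rho-\log\rho)+(\mu-\log\mu)\geq2+\log\tfrac34.$$

In type II, Lemma \ref{lem-first}(2) gives $|f(x_i)|^2=1-1/M$ for $i=1,2$. So $m_1\leq1$ by \eqref{eq-bessel}, and $f'(x_0)$ is the midpoint of $f(x_1)$ and $f(x_2)$. Since $|f(x_1)-f(x_2)|^2=D=2\rho/m_1$, we have $q=1-\rho/(2m_1)$. Take $\mu=\rho/2=m_1(1-q)$. Then $\mu q\leq\frac14$, and
$$\Delta\geq\log\tfrac34+\log3+\left(\tfrac32\rho-\log\tfrac32\rho\right)>2+\log\tfrac34.$$
This proves the inequality.

Suppose that $T$ is reduced and $\cP_k(T)=p_k$. Then $T$ is a minimizer, so the argument above applies to it. The pair must be of type I with $\rho=1$, and $T''$ must be a normalized standard tree with $k-1$ leaves once $o$ is suppressed. In particular $|B|=k$, so \eqref{eq-bessel} is an equality and all $m_x=1$. By \eqref{eq-typeI}, $\ell_1=\ell_2$, and $\rho=1$ gives $\ell_1=\frac23$. Thus $T$ is obtained from $T''$ by splitting a leaf.

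Conversely, let $T$ be obtained by splitting a leaf $x_0$ of a normalized standard tree $T''$ with $k-1$ leaves. Let $T'$ be $T''$ with the measure of $x_0$ doubled. The difference of the indicator functions of the two new leaves is an eigenfunction of $T$ with eigenvalue $\frac32$, and the other eigenvalues of $T$ are those of $T'$. Let $f'$ consist of all nonconstant orthonormal eigenfunctions of $T'$. Then $q=\frac12$ by the equality in \eqref{eq-bessel}, and \eqref{eq-ritz} is an equality for $f'$ on both $T'$ and $T''$. By \eqref{eq-rankone} with $\mu=1$, splitting multiplies the quotient of the product of the positive eigenvalues by $M$ by the factor $\frac32\cdot\frac12$. It increases $L+M$ by $2$. Hence $\cP_k(T)=p_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-product}]
For a reduced tree, rescale so that $L=k-1$ and $M=k$. Then \eqref{eq-product} and its case of equality are exactly Theorem \ref{thm-Pk}. For a general graph, pass to a reduced tree as in Section \ref{sec-pre}. If equality holds, no length can be lost in this process, so the graph is a subdivision of that tree by interior vertices.
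\end{proof}

\section{A system of forces on trivalent trees}\label{sec-force}
In this section, we prove the following result. It involves only the shape of the tree and the measure, and not the edge lengths. The vectors $Y\chi_e$ are the forces mentioned in the introduction.

\begin{thm}\label{thm-force}
Let $T$ be a trivalent tree with at least three leaves, and let $m$ be a positive measure on its set of leaves $B$. Suppose that any two leaves $x,y$ with a common neighbour satisfy
\begin{equation}\label{eq-ends}
m_x,m_y\leq2.1\qquad\text{and}\qquad m_x+m_y\geq3.
\end{equation}
Then there is a self-adjoint operator $Y$ on $H$ such that
$$0\leq Y\leq I,\qquad \|Y\chi_e\|\leq1\ \text{ for every edge }e,\qquad 2\tr(I-Y)\leq\alpha M.$$
\end{thm}

We first define $Y$. Let $r_e^0=1/m_x$ if $e$ is the pendant edge at $x$, and $r_e^0=0$ if $e$ is inner. For numbers $r_e\geq r_e^0$, define $K_r$ on $H$ by $\vv<K_r\varphi,\varphi>=\sum_er_e\vv<\varphi,\chi_e>^2$. Then $K_r\geq K_{r^0}=I$. Choose $r\geq r^0$ minimizing
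$$\tr K_r^{-1}+\sum_er_e,$$
and put $Y=K_r^{-1}$. Then $0\leq Y\leq I$. Call $e$ \emph{free} if $r_e>r_e^0$, and \emph{tight} otherwise. The derivative of $\tr K_r^{-1}$ in $r_e$ is $-\|Y\chi_e\|^2$. Hence
\begin{equation}\label{eq-kkt}
\|Y\chi_e\|\leq1\ \text{ for all }e,\qquad \|Y\chi_e\|=1\ \text{ for free }e.
\end{equation}
It remains to estimate the trace.

Let $T^*$ be $T$ with the lengths $r_e$ and with the tight inner edges contracted. By Lemma \ref{lem-green}, $Y$ is the Steklov operator of $T^*$ on $H$. We call the interior vertices of $T^*$ \emph{nodes}. Every node has degree at least three, and every inner edge of $T^*$ is free. A \emph{branch} at a node $v$ consists of an edge at $v$ and everything beyond it. It is called free, tight, inner or pendant according to that edge.

Let $X$ be a union of branches at $v$. Take the harmonic function on $X$ that equals $1$ at $v$ and $0$ on $B\cap X$, and let $i_x$ be its current into the leaf $x$. Put
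$$a_X=\sum_{x\in B\cap X}i_x,\qquad b_X=\sum_{x\in B\cap X}\frac{i_x^2}{m_x}.$$
Both are additive over branches. Since the pendant edge at $x$ has length at least $1/m_x$, we have $0<i_x\leq m_x$. So $0<b_X\leq a_X$. A pendant branch with leaf $x$ has $a_X^2=m_xb_X$, and a tight one has $a_X=b_X=m_x$. Write $a_v,b_v$ for the values on the union of all branches at $v$, and put
$$\theta_v=\frac2{a_v}-\frac{b_v}{a_v^2}>0.$$

Let $\chi_X$ be the projection of $\mathbf 1_{B\cap X}$ onto $H$. The harmonic extension of $\mathbf 1_{B\cap X}$ takes the value $t=a_X/a_v$ at $v$. Therefore $Y\chi_X$ equals $(1-t)i_x/m_x$ on $B\cap X$ and $-ti_x/m_x$ on the other leaves. This gives
\begin{equation}\label{eq-norm}
\begin{split}
\|Y\chi_X\|^2&=(1-t)^2b_X+t^2(b_v-b_X)\\
&=b_X+2t(a_X-b_X)-\theta_va_X^2.
\end{split}
\end{equation}
By \eqref{eq-kkt}, this equals $1$ if $X$ is a free branch or the complement of one. One of these two has $t\leq\frac12$, and for that one $1\leq a_X-\theta_va_X^2$. It follows that
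\begin{equation}\label{eq-quarter}
\theta_v\leq\tfrac14\quad\text{and}\quad a_X>1\qquad\text{if $X$ is a free branch at $v$.}
\end{equation}

If $X$ is an inner branch at $v$, starting with the edge $e=\{v,v'\}$, we denote by $X'$ the union of the branches at $v'$ that do not contain $e$. The currents for $X$ and for $X'$ are proportional, and resistances in series add. So
\begin{equation}\label{eq-series}
\frac1{a_X}=\frac1{a_{X'}}+r_e,\qquad \frac{b_X}{a_X^2}=\frac{b_{X'}}{a_{X'}^2}.
\end{equation}

The bound $\theta_v\leq\frac14$ is slightly too weak for our purpose. The next two lemmas use \eqref{eq-ends} to improve it.

\begin{lem}\label{lem-mass}
Every inner branch $X$ satisfies $a_X^2\geq2.8\,b_X$.
\end{lem}
\begin{proof}
We use induction on the number of edges of $X$. By \eqref{eq-series}, it suffices to prove the inequality for $(a,b)=(a_{X'},b_{X'})$. Since $b\leq a$, we may assume that $a<2.8$. The leaves of $X$ are those on one side of an inner edge of $T$, so two of them have a common neighbour in $T$ and satisfy \eqref{eq-ends}.

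Let $X'$ consist of $p$ free branches with values $(a_j,b_j)$, and of tight branches with total measure $\mu$. Then $a=\mu+\sum a_j$ and $b=\mu+\sum b_j$. By \eqref{eq-quarter}, $p\leq2$. If $p=0$, then $a=\mu\geq3$, which is excluded. Now subtract from \eqref{eq-norm} for $X'$ the same identities for its free branches. As $a-b=\sum(a_j-b_j)$ and $a\geq a_j$, we get $1-p\geq\mu-\theta_{v'}(a^2-\sum a_j^2)$. By \eqref{eq-quarter},
\begin{equation}\label{eq-node}
a^2-\sum_ja_j^2\geq4(p-1+\mu).
\end{equation}
If $p=2$, then $a_1^2+a_2^2\geq(a-\mu)^2/2$. So $a^2\geq8+\mu(8-2a+\mu)\geq8$, which is also excluded.

Hence $p=1$, and $\mu>0$ because $v'$ has degree at least three. If the free branch of $X'$ is inner, then \eqref{eq-node} and the induction hypothesis give
$$a^2\geq a_1^2+4\mu\geq2.8(b_1+\mu)=2.8\,b.$$

Suppose instead that it is pendant, with a leaf of measure $m_1$. By \eqref{eq-ends}, $\mu\geq0.9$ and $m_1\geq3-\mu$. Dividing \eqref{eq-node} by $\mu=a-a_1$ gives $2a-\mu\geq4$. So $\mu<1.6$ and $0<3-a\leq1-\mu/2$. Using $b_1=a_1^2/m_1$, we obtain
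$$\frac{a^2}b\geq2a-b\geq\mu+2a_1-\frac{a_1^2}{3-\mu}=3-\frac{(3-a)^2}{3-\mu}\geq3-\frac{(1-\mu/2)^2}{3-\mu}.$$
Finally, $(1-\mu/2)^2\leq0.2(3-\mu)$ holds at $\mu=0.9$ and at $\mu=1.6$, and hence between them by convexity.
\end{proof}

\begin{lem}\label{lem-theta}
If $v$ is an end of an inner edge of $T^*$, then $\theta_v\leq0.245$.
\end{lem}
\begin{proof}
Let $X$ be an inner branch at $v$ and $Z$ the union of the other branches at $v$. Put $u_1=b_X/a_X^2$, $u_2=b_Z/a_Z^2$, $U=u_1+u_2$ and $t=a_X/a_v$. Applying Lemma \ref{lem-mass} in both directions along the edge, and using \eqref{eq-series}, we get $u_1,u_2\leq\frac5{14}$. The first line of \eqref{eq-norm} says that $t^2(1-t)^2a_v^2U=1$. Hence
$$\theta_v=2t(1-t)\sqrt U-t^2u_1-(1-t)^2u_2\leq\frac{U-u_1u_2}{U+2\sqrt U},$$
by maximizing over $t$. It remains to check that
$$0.755\,U-u_1u_2-0.49\sqrt U\leq0\qquad\text{on }[0,\tfrac5{14}]^2.$$
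The left side is convex in each variable, so it suffices to check the corners. Its values there are $0$, $-0.023\ldots$ (twice) and $-0.002\ldots$.
\end{proof}

For a union $X$ of branches at $v$, let $\Lambda_X$ be the Steklov operator of $X$ on $\R^{B\cap X}$ with the value $0$ prescribed at $v$. Define
$$Q(X)=\tr\Lambda_X+\sum_{e\in E(X)}r_e\|Y\chi_e\|^2+\sum_{x\in B\cap X}(\alpha m_x-2).$$
This is additive over branches. The harmonic function on $X$ with values $\varphi$ on $B\cap X$ and $z$ at $v$ has energy
$$\vv<\Lambda_X\varphi,\varphi>-2z\sum_xi_x\varphi(x)+a_Xz^2,$$
and the quadratic form $(\sum_xi_x\varphi(x))^2$ has trace $b_X$. Let $X_v$ be the union of all branches at $v$. Minimizing over $z$ gives $\tr Y=\tr\Lambda_{X_v}-b_v/a_v$. We also have $\tr Y=\tr(YK_rY)=\sum_er_e\|Y\chi_e\|^2$. Adding these and using $\dim H=|B|-1$, we find
\begin{equation}\label{eq-total}
\alpha M-2\tr(I-Y)=2-\frac{b_v}{a_v}+Q(X_v).
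\end{equation}

For an inner branch $X$ starting with the edge $e$, the same minimization at $v'$, together with \eqref{eq-series}, gives
$$\tr\Lambda_X=\tr\Lambda_{X'}-\frac{b_{X'}}{a_{X'}+1/r_e}=\tr\Lambda_{X'}-\frac{b_{X'}}{a_{X'}}+\frac{b_X}{a_X}.$$
By \eqref{eq-kkt} and \eqref{eq-series}, it follows that
\begin{equation}\label{eq-transport}
Q(X)-\Phi(a_X,b_X)=Q(X')-\Phi(a_{X'},b_{X'}).
\end{equation}

\begin{lem}\label{lem-Q}
Let $X$ be a branch at $v$. If $X$ is tight with leaf $x$, then $Q(X)=(\alpha-\theta_v)m_x$. If $X$ is free, then $Q(X)\geq\Phi(a_X,b_X)$.
\end{lem}
\begin{proof}
In the tight case, $\tr\Lambda_X=1$ and $r_e=1/m_x$, while $\|Y\chi_e\|^2=m_x-\theta_vm_x^2$ by \eqref{eq-norm}. This gives the formula.

If $X$ is free and pendant with leaf $x$, then $1/a_X=r_e$ and $\tr\Lambda_X=1/(r_em_x)=b_X/a_X$. So, by Lemma \ref{lem-phi}(1),
$$Q(X)-\Phi(a_X,b_X)=\alpha m_x-2+\frac{2c}{\sqrt{m_x}}\geq0.$$

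For inner $X$ we use induction on the number of edges, with the notation $a,b,a_j,b_j,p,\mu$ from the proof of Lemma \ref{lem-mass}. By \eqref{eq-transport}, we must show that $Q(X')\geq\Phi(a,b)$. If $p=0$, then $a=b=\mu$, and \eqref{eq-norm} gives $\mu-\theta_{v'}\mu^2=1$. Hence
$$Q(X')-\Phi(\mu,\mu)=\left(\alpha\mu-1+\frac1\mu\right)-\left(\frac1\mu+1-\frac{2c}{\sqrt\mu}\right)\geq0,$$
again by Lemma \ref{lem-phi}(1). If $p\geq1$, we use that $\alpha-\theta_{v'}\geq0.0851$ by Lemma \ref{lem-theta}. The induction hypothesis and parts (2) and (3) of Lemma \ref{lem-phi} then give
\[
Q(X')\geq\sum_j\Phi(a_j,b_j)+0.0851\,\mu\geq\Phi(a-\mu,b-\mu)+0.0851\,\mu\geq\Phi(a,b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-force}]
Only the trace estimate is left. If no edge is free, then $Y=I$. Otherwise, let $v$ be a node on a free edge. Then $\theta_v\leq\frac14<\alpha$, so $Q(X_v)\geq0$ by Lemma \ref{lem-Q}. Since $b_v\leq a_v$, the right side of \eqref{eq-total} is positive.
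\end{proof}

\section{Minimal sums of Steklov eigenvalues and applications}\label{sec-sum}
In this section, we prove the remaining results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm-sum}]
We first show that $\cS\geq0$ on every weighted graph. If not, Section \ref{sec-pre} and Lemma \ref{lem-exist} give a reduced minimizer $T_0$ with $\cS(T_0)<0$. Attach a new leaf to each vertex of degree two in $T_0$, and move the measure of that vertex to the new leaf. By Lemma \ref{lem-first}, the result is a trivalent tree $T$ whose leaves are identified with the boundary of $T_0$. Each edge of $T_0$ has the same vector $\chi_e$ in both trees. Two leaves of $T$ with a common neighbour come from a pair of type I or II in $T_0$. So, by Proposition \ref{prop-ends}, Theorem \ref{thm-force} applies to $T$ and gives an operator $Y$.

Let $f_2,\ldots,f_{|B|}$ be an orthonormal basis of $H$ consisting of eigenfunctions of $T_0$, and put $y_j=\vv<Yf_j,f_j>\in[0,1]$. By \eqref{eq-green} for $T_0$,
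$$\sum_j\frac{y_j^2}{\sigma_j}\leq\sum_j\frac{\|Yf_j\|^2}{\sigma_j}=\tr(Y\Lambda^{-1}Y)=\sum_e\ell_e\|Y\chi_e\|^2\leq L.$$
For $y\leq1$ and $\sigma>0$ we have $(2-\sigma)_+\leq2(1-y)+y^2/\sigma$, because $2y\leq\sigma+y^2/\sigma$. Therefore
$$\sum_{j\geq2}(2-\sigma_j)_+\leq2\tr(I-Y)+L\leq\alpha M+L.$$
This contradicts $\cS(T_0)<0$.

Given a weighted graph with $|B|\geq2$ and $t>0$, rescale it so that its total length and $\alpha$ times its boundary measure both equal $\sqrt{\alpha tLM/2}$. The eigenvalues become $2\sigma_j/t$, and $\cS\geq0$ becomes
$$\sum_{j\geq2}(t-\sigma_j)_+\leq\sqrt{\alpha/2}\;t^{3/2}\sqrt{LM}.$$
This is \eqref{eq-riesz}. Its left side is at least $(k-1)t-\sum_{j=2}^k\sigma_j$, and the choice $t=3c^2(k-1)^2/(LM)$ gives \eqref{eq-sum}.

For sharpness, let $h\to\infty$ with $2^h=o(k)$, and let $p=\lceil2^{-h}k\rceil$. Then $T_{h,p}$ has $N\geq k$ leaves with $N\sim k$, and Lemma \ref{lem-binary} gives the matching upper bound. A smaller constant in \eqref{eq-riesz} would give a larger one in \eqref{eq-sum}, so both are optimal.
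\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comb}]
Let $G_0$ be obtained from the combinatorial graph $G$ by deleting its boundary vertices. Give each vertex of $G_0$ a measure equal to its number of deleted neighbours. For $\varphi\in H$, the current with sources $\varphi$ has energy $\|\varphi\|^2$ on the pendant edges. On $G_0$ it is the current associated with the averages of $\varphi$ over leaves with a common neighbour. Hence
\begin{equation}\label{eq-core}
\frac1{\sigma_j(G)}=1+\frac1{\sigma_j(G_0)}\qquad\text{for }2\leq j\leq|B|.
\end{equation}
A spanning tree of $G_0$ has $L+M=n-1$, and so $LM\leq(n-1)^2/4$.

The inequality in (2) now follows from Theorem \ref{thm-product}; it is trivial if $\sigma_k(G_0)=\infty$. Suppose that $n-1=6k(k-1)s$. Take a normalized standard tree with $k$ leaves, multiply its lengths by $3ks$, and subdivide it into edges of length $1$. Attach $3(k-1)s$ new leaves to each of its leaves. The resulting graph has $n$ vertices, and its $G_0$ has $L=M$. So equality holds.

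For (1), let $t=12c^2k^2/n^2$ and $t'=t/(1-t)$, so that $t'\sim t$. By \eqref{eq-core}, $(t-\sigma_j(G))_+\leq(t'-\sigma_j(G_0))_+$. Hence \eqref{eq-riesz} gives
$$\sum_{j=2}^k\sigma_j(G)\geq(k-1)t-\frac{n}{3\sqrt3\,c}(t')^{3/2}=(4c^2+o(1))\frac{k^3}{n^2}.$$
For the upper bound, take $T_{h,p}$ as in the previous proof. It has fewer than $2N$ edges, and $N=o(n)$. Rescale it to total length $n/2-2N-1$, round each length up to an integer, and subdivide into edges of length $1$. This uses at most $n/2$ vertices. Attach the remaining vertices to the $N$ leaves, at least $\lfloor n/(2N)\rfloor$ to each. By \eqref{eq-core}, monotonicity and Lemma \ref{lem-binary}, the resulting tree satisfies $\sum_{j=2}^k\sigma_j\leq(4c^2+o(1))k^3/n^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lowner}]
After a translation, the L\"owner ellipsoid is the image of the unit ball under a positive definite matrix $S$. By John's theorem \cite{Jo}, there are finitely many points $x_i\in\Gamma$ and numbers $m_i>0$ with
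$$\sum_im_i=d,\qquad\sum_im_ix_i=0,\qquad\sum_im_ix_i^{\otimes2}=S^2.$$
Regard $\Gamma$ as a weighted graph with Euclidean edge lengths and with these boundary vertices and measures. The inclusion $f:\Gamma\to\R^d$ has $\Sigma(f)=S^2$ and $\tr\E(f)=L$, so $\det\E(f)\leq(L/d)^d$. By \eqref{eq-ritz} and Theorem \ref{thm-product} with $k=d+1$,
$$\frac{4(d+1)}3\left(\frac{3(d+1)}{4L}\right)^d\leq\frac{(L/d)^d}{(\det S)^2}.$$
This is (1). If $S=I$, then \eqref{eq-ritz} and \eqref{eq-sum} give $c^2d^2/L\leq L$, which is (2).

For equality in (1), take the image of a normalized standard tree with $d+1$ leaves under the map $g$ of Section \ref{sec-min}, extended linearly on the edges. Its length is at most $d$ by Lemma \ref{lem-first}. By the maximum principle its convex hull is the simplex spanned by $g(B)$, whose L\"owner ellipsoid has $S^2=\frac d{d+1}\Sigma(g)=\frac d{d+1}A^{-1}$. Since $\det A=\frac{4(d+1)}3(\frac34)^d$, the bound is attained.

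For (2), map $T_{h,p}$ into $\R^{N-1}$ by all its nonconstant orthonormal eigenfunctions. The convex hull of the image is a regular simplex of circumradius $\sqrt{1-1/N}$. By the Cauchy--Schwarz inequality and Lemma \ref{lem-binary}, the image has length at most $(L\sum_j\sigma_j)^{1/2}\leq(c+o(1))N$ as $h\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALS} J. Ai, H. Lin, Y. Shi, \emph{Maximizing the Steklov eigenvalues on trees with a diameter constraint.} arXiv:2604.12404.
\bibitem{Be} F. A. Berezin, \emph{Covariant and contravariant symbols of operators.} Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 1134--1167.
\bibitem{Ca} D. H. Cao, \emph{Geodesic nets via eigenvalue optimisation.} arXiv:2508.16331.
\bibitem{CG} F. R. K. Chung, E. N. Gilbert, \emph{Steiner trees for the regular simplex.} Bull. Inst. Math. Acad. Sinica 4 (1976), 313--325.
\bibitem{FS} A. Fraser, R. Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball.} Invent. Math. 203 (2016), 823--890.
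\bibitem{Fl} L. Friedlander, \emph{Extremal properties of eigenvalues for a metric graph.} Ann. Inst. Fourier 55 (2005), 199--211.
\bibitem{Fr} J. Friedman, \emph{Minimum higher eigenvalues of Laplacians on graphs.} Duke Math. J. 83 (1996), 1--18.
\bibitem{Fu} B. Fu, \emph{Improved upper and lower bounds for the Euclidean Steiner ratio in high dimensions.} arXiv:2612.43987.
\bibitem{GP} E. N. Gilbert, H. O. Pollak, \emph{Steiner minimal trees.} SIAM J. Appl. Math. 16 (1968), 1--29.
\bibitem{HS} E. M. Harrell II, J. Stubbe, \emph{On sums of graph eigenvalues.} arXiv:1308.5340.
\bibitem{HM} A. Hassannezhad, L. Miclo, \emph{Higher order Cheeger inequalities for Steklov eigenvalues.} Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 43--88.
\bibitem{HPS} J. Hersch, L. E. Payne, M. M. Schiffer, \emph{Some inequalities for Stekloff eigenvalues.} Arch. Rational Mech. Anal. 57 (1975), 99--114.
\bibitem{HHW} B. Hua, Y. Huang, Z. Wang, \emph{First eigenvalue estimates of Dirichlet-to-Neumann operators on graphs.} Calc. Var. Partial Differential Equations 56 (2017), Paper No. 178.
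\bibitem{Jo} F. John, \emph{Extremum problems with inequalities as subsidiary conditions.} Studies and Essays Presented to R. Courant, Interscience, 1948, 187--204.
\bibitem{LY} P. Li, S.-T. Yau, \emph{On the Schr\"odinger equation and the eigenvalue problem.} Comm. Math. Phys. 88 (1983), 309--318.
\bibitem{NN} K. Naderi, N. Nicolussi, \emph{Optimal eigenvalues on a metric graph with densities.} arXiv:2512.20508.
\bibitem{Pe} H. Perrin, \emph{Lower bounds for the first eigenvalue of the Steklov problem on graphs.} arXiv:1803.08759.
\bibitem{Pt} R. Petrides, \emph{Shape optimization for combinations of Steklov eigenvalues on Riemannian surfaces.} Math. Z. 307 (2024).
\bibitem{RS} L. Read, M. R. Schulz, \emph{The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues.} arXiv:2609.10478.
\bibitem{So} M. Solomyak, \emph{On the eigenvalue estimates for the weighted Laplacian on metric graphs.} arXiv:math/0201015.
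\bibitem{YY} C. Yu, Y. Yu, \emph{Minimal Steklov eigenvalues on combinatorial graphs.} arXiv:2202.06576.
\end{thebibliography}
\end{document}
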